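\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf1}\newcommand{\slc}{\mathfrak{sl}_2}\newcommand{\g}{\mathfrak g}
\newcommand{\Rep}{\operatorname{Rep}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\epsilon}\newcommand{\vt}{\vartheta}
\newcommand{\Tc}{\mathcal T}\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}
\newcommand{\sF}{\mathsf F}\newcommand{\sS}{\mathsf S}
\numberwithin{equation}{section}
\title[Comparing the Haagerup vertex operator algebras]{A short proof of the comparison theorem for the Haagerup vertex operator algebras}
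\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Dong, Jiao and Xu proved that the Haagerup vertex operator algebras of Riesen and Huang are isomorphic, and that they share an order-two fixed point subalgebra with the algebra of Jiao. They also obtained rationality, an equivalence of module categories and complete rationality of the conformal nets. A shorter proof of their theorem is given in this paper, in which every calculation is done by hand. The fixed point subalgebras are compared by means of locality and one product of two weight-two vectors. Rationality and the isomorphism of the algebras of Riesen and Huang are both read off from one table of pairings with a six-dimensional space of $\slc$-invariants.
\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to give a short proof of the theorem of Dong, Jiao and Xu on the three Haagerup vertex operator algebras. We first recall the theorem and the earlier arguments, and then explain which steps are new.

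Evans and Gannon predicted a vertex operator algebra of central charge eight whose module category is the Drinfeld center of the Haagerup category \cite{EG}. In October 2026, Riesen \cite{Riesen,RiesenLong}, Huang \cite{Huang} and Jiao \cite{Jiao} each defined such an algebra by generators inside $V_{E_6\oplus A_2}$. We denote these algebras by $U_{\rm Riesen}$, $U$ and $V$. The first two contain affine $\slc$ subalgebras of levels $1$ and $39$, and the third contains such subalgebras of levels $3$ and $13$. The relations among them are given by \cite[Theorem 1.1]{DJX}, which reads as follows.

\begin{theorem}\label{thm:main}
Let $U_{\rm Riesen}$, $U$ and $V$ be as in Section~\ref{sec:generators}.
\begin{enumerate}
\item The lattice isomorphism $\Psi$ of Section~\ref{sub:Riesen} maps $U_{\rm Riesen}$ onto $U$.
\item For the involutions $\tau$ of $U$ and $\sigma$ of $V$ and the lattice isomorphism $\Phi$ of Section~\ref{sec:lift}, we have $\Phi(U^\tau)=V^\sigma=:C$. This algebra contains the tensor product $K(\slc,3)\otimes K(\slc,13)$ of parafermion algebras.
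\item Each of $U,V,C$ is simple, unitary, rational, $C_2$-cofinite and of CFT type. Both $U$ and $V$ are simple current extensions of $C$ of order two.
\item Let $\Tc\subset\Rep(C)$ be the fusion subcategory generated by the odd parts of $U$ and $V$, and let $\D$ be its M\"uger centralizer. As ribbon categories,
\[
 \Rep(C)\simeq\Tc\boxtimes\D,\qquad \Rep(U)\simeq\D\simeq\Rep(V).
\]
\item The conformal nets $\mathcal A_U,\mathcal A_V,\mathcal A_C$ are completely rational, and $\mathcal A_U^{\langle\tau\rangle}\cong\mathcal A_C\cong\mathcal A_V^{\langle\sigma\rangle}$.
\end{enumerate}
\end{theorem}

The proof in \cite{DJX} depends on several large exact calculations, which are checked there by programs. They include a thirteen-step lowering recursion, a nested product with a thirty-two-term intermediate vector, and the action of a Casimir polynomial of degree eight on three vectors of weight two. Huang's rationality argument starts from a positive identity for the conformal vector, which is a computer-algebra input in \cite[Section 4]{Huang}. Arhancet gave another proof of rationality, through a computer-assisted presentation of a $762$-dimensional corner of the Zhu algebra of $V$ \cite{ArhNets}. He also interpreted the passage from $V$ to $U$ as an exchange of two binary lattices \cite{Arh}, but his identification of the result with $U$ uses parts (1) and (2) above.

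None of these calculations is needed here. We use four observations.
\begin{itemize}
\item[(i)] Fixed points in an algebra generated by two subalgebras can be found by locality alone (Lemma~\ref{lem:two}). This replaces the lattice-shift lemma of \cite{DJX}.
\item[(ii)] The algebra $U$ is stable under the antilinear involution because the cube of its weight-two generator $u$ is a lattice exponential (Lemma~\ref{lem:stable}).
\item[(iii)] Up to a shift of momentum, Jiao's level-$13$ raising current is $u_{-1}(F_R)_0^4u$. The Leibniz rule reduces this to a calculation with root vectors (Proposition~\ref{prop:key}).
\item[(iv)] The relevant $\slc$-invariants of weight two form a space of dimension six. Hence the average of a parafermion conformal vector is determined by six pairings. The two averages give both Huang's identity and Riesen's Virasoro generator (Proposition~\ref{prop:average}).
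\end{itemize}

The remaining ideas are taken from earlier work. The isometry underlying $\Phi$, the two involutions and the images of Huang's generators under $\Phi$ were found in \cite{DJX}, where the two averages are also recorded. The rationality criterion is that of Huang \cite[Proposition 3]{Huang}, in the general form of \cite[Theorem 3.1]{DJX}. We prove it with traces, which removes the use of Haar measure and convex hulls. For parts (4) and (5) we follow the short deductions in \cite{DJX}. From the four papers on these algebras we quote only the defining generators and the $\slc$ relations of the currents.

Section~\ref{sec:notation} contains the conventions and Section~\ref{sec:criterion} the criterion. The generators are recalled in Section~\ref{sec:generators} and compared in Section~\ref{sec:lift}. Part (2) is proved in Section~\ref{sec:fixed}, parts (1) and (3) in Section~\ref{sec:average}, and parts (4) and (5) in Sections~\ref{sec:categories} and~\ref{sec:nets}.

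\section{Notation and conventions}\label{sec:notation}
In this section we set up the calculus of lattice monomials in which all later calculations take place.

We write $Y(a,z)=\sum_na_nz^{-n-1}$, and $o(a)=a_1$ for $a$ of weight two. A vertex operator algebra is regular if each weak module is a direct sum of irreducible ordinary modules. In CFT type this means rational and $C_2$-cofinite \cite[Theorem 4.5]{ABD}. A unitary vertex operator algebra of CFT type is simple \cite[Proposition 5.3]{CKLW} and self-contragredient. The symbol $\sim$ denotes equality up to a nonzero scalar.

Let $\Lambda$ be a positive definite even lattice, with a bimultiplicative cocycle $\eps$ such that $\eps(x,x)=(-1)^{(x,x)/2}$. A \emph{monomial} of \emph{momentum} $x\in\Lambda$ is a nonzero multiple of $e^x\in V_\Lambda$. Juxtaposition of monomials means their product in the twisted group algebra. Thus monomials are invertible, and $XX'=(-1)^{(x,x')}X'X$ if $X,X'$ have momenta $x,x'$. For $\gamma,\delta\in\C\otimes\Lambda$ we abbreviate $\gamma(-1)\one$ to $\gamma$ and $\gamma(-1)\delta(-1)\one$ to $\gamma\delta$. All modes below are evaluated with the two rules
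\begin{equation}\label{eq:rules}
 Y(X,z)X'=z^{(x,x')}\bigl(1+x(-1)z+\cdots\bigr)XX',\qquad
 [X_m,\gamma(n)]=-(\gamma,x)X_{m+n}.
\end{equation}
An isometry of lattices lifts to an isomorphism of lattice vertex operator algebras. The lift is multiplicative on monomials, and its nonzero coefficients on a basis of the lattice can be chosen freely.

A character $\kappa:\Lambda\to\mathbb R_{>0}$ defines a multiplicative norm $\|ce^x\|^2=|c|^2\kappa(x)$ on monomials. It also defines a unitary structure on $V_\Lambda$, whose antilinear involution $\theta$ negates the real Heisenberg generators and satisfies
\begin{equation}\label{eq:theta}
 \theta(X)=(-1)^{(x,x)/2}\|X\|^2X^{-1}.
\end{equation}
For $\kappa=1$ this is the structure of \cite[Theorem 4.12]{DL}. The automorphism $e^x\mapsto\kappa(x)^{1/2}e^x$ reduces the general case to this one. A $\theta$-stable subalgebra containing the conformal vector is unitary.

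A \emph{triple of level $k$} is an $\slc$-triple $(E,F,H)$ of weight one with $E_1F=k\one$.

\begin{lemma}\label{lem:exp}
Let $A\subset V_\Lambda$ be a vertex subalgebra.
\begin{enumerate}
\item Suppose that $e^x\in A$, and that $v\in A$ is a sum of monomials whose momenta all have the same inner product with $x$. Then $e^xv=\pm ve^x$ lies in $A$. In particular, $\{x:e^x\in A\}$ is closed under addition.
\item If $A$ contains a triple $(E,F,\gamma)$ of level $k>0$ with $\gamma\in\Lambda$, then $e^{\pm\gamma}\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $e^xv$ is the leading coefficient of $Y(e^x,z)v$. In (2), we have $F_1^kE_{-1}^k\one=(k!)^2\one$, so $E_{-1}^k\one\ne0$. Each momentum $x$ occurring in this vector has $(x,x)\le2k=(\gamma,\gamma)=(\gamma,x)$, and hence equals $\gamma$. Thus $E_{-1}^k\one\sim e^\gamma$. Likewise $F_{-1}^k\one\sim e^{-\gamma}$.
\end{proof}

Every triple in this paper has the form $E=\sum X_i$, $F=\sum k_iX_i^{-1}$, $H=\sum k_i\gamma_i$, with $k=\sum k_i$. Here the momenta $\gamma_i$ of the monomials $X_i$ are roots with mutual inner products $0$ or $-1$. By \eqref{eq:rules}, the Sugawara vector $\Omega$ and the parafermion conformal vector $\eta=\Omega-H^2/4k$ are given by
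\begin{align}
 (k+2)\Omega&=\tfrac14H^2+\tfrac12\sum k_i\gamma_i^2+\sum k_jX_iX_j^{-1},\label{eq:sug}\\
 (k+2)\eta&=\tfrac12\sum k_i\gamma_i^2-\tfrac1{2k}\Bigl(\sum k_i\gamma_i\Bigr)^2+\sum k_jX_iX_j^{-1}.\label{eq:eta}
\end{align}
The last sums run over the ordered pairs for which $\gamma_i-\gamma_j$ has norm four. The right side of \eqref{eq:eta} depends only on the differences $\gamma_i-\gamma_j$ and the ratios $X_iX_j^{-1}$.

\section{A rationality criterion}\label{sec:criterion}
In this section we prove the criterion of \cite{Huang,DJX} for conformal vectors averaged over a Lie algebra of currents.

We use three general results.
\begin{itemize}
\item[(R1)] A regular vertex operator algebra $A$ of CFT type has finitely many irreducible modules $N$, and each $N/\operatorname{span}\{a_{-2}v:a\in A,\ v\in N\}$ is finite-dimensional \cite[Proposition 5.2]{ABD}.
\item[(R2)] Let $A$ be $C_2$-cofinite, self-contragredient and of CFT type. Its finitely generated weak modules are its grading-restricted generalized modules. They form a finite abelian braided monoidal category with right exact product, and $\Hom(Y\boxtimes X,A)\cong\Hom(Y,X')$ \cite[Sections 2 and 3]{McRae}.
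\item[(R3)] In such a category, with simple unit, a simple object $X$ is rigid if the unit is a summand of some $Y\boxtimes X$ and $\dim\End(X^{\boxtimes n})<n!$ for some $n$ \cite[Theorem 1.1]{EP}.
\end{itemize}

\begin{theorem}\label{thm:criterion}
Let $A$ be a unitary vertex operator algebra of CFT type. Let $A^1,\dots,A^m$ be simple regular subalgebras of CFT type with conformal vectors $\omega^j\in A_2$. Assume that each $o(\omega^j)$ is self-adjoint, and that each irreducible $A^j$-module other than $A^j$ has positive lowest weight. Let $\g\subset A^1\cap A_1$ be a semisimple Lie algebra whose space of zero modes is closed under adjoints, and let $\E$ be the projection of $A_2$ onto the $\g$-invariants along $\g A_2$. If
\[
 \omega_A=\sum_jt_j\,\E(\omega^j)\qquad\text{with all }t_j>0,
\]
then $A$ is regular.
\end{theorem}
\begin{proof}
We have $o(x_0v)=[x_0,o(v)]$ for $x\in\g$ and $v\in A_2$. So if $\Pi$ commutes with $\g$ on a finite-dimensional generalized weight space of a module, then on that space
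\begin{equation}\label{eq:trace}
 \tr\bigl(\Pi L(0)\bigr)=\sum_jt_j\tr\bigl(\Pi\,o(\omega^j)\bigr).
\end{equation}

By (R1) and the regularity of $A^j$, there is $d_j$ such that all eigenvectors of $o(\omega^j)$ in $A$ with eigenvalue above $d_j$ lie in $C_2(A)$. Let $\Pi$ be the orthogonal projection of $A_n$ onto the orthogonal complement of $C_2(A)\cap A_n$. It commutes with $\g$, because zero modes preserve $C_2(A)$. Self-adjointness gives $\tr(\Pi\,o(\omega^j))\le d_j\tr\Pi$. By \eqref{eq:trace}, $\Pi=0$ for $n>\sum t_jd_j$. Thus $A$ is $C_2$-cofinite, and (R2) applies.

Let $N$ be an object of the category in (R2), and let $N_{[0]}$ be its generalized weight-zero space. Each $o(\omega^j)$ is diagonalizable on $N_{[0]}$ with nonnegative eigenvalues. By \eqref{eq:trace} with $\Pi=1$, each of them vanishes there. So a vector $v\in N_{[0]}$ lies in a sum of vacuum lines for $A^j$, and $a_nv=0$ for $a\in A^j$ and $n\ge0$. By the iterate formula, the elements $a\in A$ with this property form a vertex subalgebra. It contains $\g$ and the $\omega^j$, hence the $\E(\omega^j)$, hence $\omega_A$. Therefore $L(-1)v=0$, and $\one\mapsto v$ extends to a module map \cite[Propositions 3.3--3.4]{Li}. We conclude that $\Hom(A,N)=N_{[0]}$, so $A$ is projective.

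Now let $X$ be simple. There is a nonzero map $X'\boxtimes X\to A$, and it splits because $A$ is simple and projective. Let $l$ be the largest length of the product of $X$ with a simple object. By right exactness $X^{\boxtimes n}$ has length at most $l^n$, so $\dim\End(X^{\boxtimes n})\le l^{2n}$. By (R3), $X$ has a dual $X^\vee$. The functor $\Hom(X,-)\cong\Hom(A,-\boxtimes X^\vee)$ is right exact, so $X$ is projective. Hence the category is semisimple. Its simple objects are ordinary modules, since the nilpotent part of $L(0)$ is an endomorphism. Every weak module is the sum of its cyclic submodules, so $A$ is regular.
\end{proof}

\section{The generators of the three realizations}\label{sec:generators}
We recall the three sets of generators, as recorded in \cite[Section 4]{DJX}, and rewrite them in terms of monomials. We also prove that $U$ is unitary.

Let $L=E_6\oplus A_2$ have simple roots $\alpha_1,\dots,\alpha_8$, with edges $12,23,34,45,36,78$. We write $x=\sum x_i\alpha_i$ as $(x_1,\dots,x_8)$, and use the cocycle
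\begin{equation}\label{eq:cocycle}
 \eps(x,x')=(-1)^{\sum_ix_ix'_i+\sum_{i>j}(\alpha_i,\alpha_j)x_ix'_j}.
\end{equation}
Let $\omega$ be the conformal vector of $V_L$. Put
\begin{gather*}
 I=\{1,2,3,4,5,7,8\},\qquad y_i=e^{\alpha_i},\qquad \vt=\alpha_7+\alpha_8,\qquad g=-\alpha_6,\qquad G=e^g,\\
 r=\sqrt{13},\qquad \xi=\sqrt{-3},\qquad \zeta=\frac{r-3\xi}2,\qquad \zeta'=\frac{-r-3\xi}2.
\end{gather*}
Note that $e^{-\alpha_i}=-y_i^{-1}$, $\zeta+\zeta'=-3\xi$ and $\zeta\zeta'=-10$.

\subsection{Huang's generators}
Let $\ell=-(1,2,3,2,1,2,0,0)$ and $h=\sum c_i\alpha_i=(5,8,9,8,5,0,2,2)$. For $i\in I$ we have $(\ell,\alpha_i)=0$ and $(h,\alpha_i)=2$, and we set
\[
 e_i=y_i/c_i,\qquad f_i=e_i^{-1},\qquad T_{ij}=e_je_i.
\]
Huang's commuting triples $(E_L,F_L,\ell)$ and $(E_R,F_R,h)$, of levels $1$ and $39$, are given by
\[
 E_L=e^\ell,\qquad F_L=E_L^{-1},\qquad E_R=\sum_{i\in I}c_ie_i,\qquad F_R=\sum_{i\in I}f_i.
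\]
Their Sugawara vectors are denoted by $\omega_L$ and $\omega_R$. The algebra $U$ is generated by these triples, $\omega$ and
\[
 u=e^{g+\vt}+\tfrac{r+3\xi}{20}e^{g+\alpha_4+\alpha_5}+\tfrac{r-3\xi}{20}e^{g+\alpha_1+\alpha_2}=-4TG,
 \qquad T=T_{78}+\zeta T_{12}+\zeta'T_{54}.
\]
Let $\theta$ be the involution attached to $\kappa(x)=\prod_{i\in I}c_i^{x_i}$. Then $\|e_i\|^2=1/c_i$, and the three terms of $T$ have the same norm.

\begin{lemma}\label{lem:stable}
The algebra $U$ contains $e^{\pm d}$, where $d=(3\ell+h)/2$, and is stable under $\theta$.
\end{lemma}
\begin{proof}
The three terms $X,X',X''$ of $u$ have momenta of norm four, with mutual inner products $2$ and sum $d$. Hence they commute, and
\[
 u_{-3}u=2(XX'+XX''+X'X''),\qquad u_{-5}u_{-3}u=6XX'X''\sim e^d.
\]
Since $-d=d-3\ell-h$, Lemma~\ref{lem:exp} gives $e^{-d}\in U$. It then gives
\[
 \theta(u)\sim X^{-1}+X'^{-1}+X''^{-1}\sim e^{-d}(u_{-3}u)\in U.
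\]
Finally, $\theta(E_L)\sim F_L$ and $\theta(E_R)=-F_R$.
\end{proof}

\subsection{Jiao's generators}
Put $q=-\ell$ and
\begin{gather*}
 (P_1,P_2,P_3)=(y_1y_2y_3,\ y_2y_3y_4,\ y_3y_4y_5),\\
 (B_1,B_2,B_3,B_4,B_5,B_7,B_8)=(y_2,\ y_5,\ e^q,\ 2y_1,\ 2y_4,\ y_8,\ 2y_7).
\end{gather*}
Let $k_3=1$, and let $k_i=2$ for the other $i\in I$. Jiao's commuting triples $(P_E,P_F,p)$ and $(B_E,B_F,b)$, of levels $3$ and $13$, are given by
\begin{align*}
 P_E&=\sum P_j,&P_F&=\sum P_j^{-1},&p&=(1,2,3,2,1,0,0,0),\\
 B_E&=\sum B_i,&B_F&=\sum k_iB_i^{-1},&b&=(3,4,3,4,3,2,2,2).
\end{align*}
Put $\lambda=(p+b)/2$. Then
\begin{equation}\label{eq:forms}
 (p,x)=2x_3-3x_6,\qquad (\lambda,x)=x_1+x_2-x_3+x_4+x_5-x_6+x_7+x_8.
\end{equation}
The algebra $V$ is generated by the two triples, $\omega$ and
\[
 u_{2,6}=\sum_{i\in I}a_ie^{m_i},\qquad u_{1,7}=\sum_{i\in I}a_i'e^{\lambda-m_i},
\]
with the following data.
\[
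\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c}
 i&m_i&a_i&a_i'&z_i\\\hline
 1&(1,2,1,1,1,0,0,0)&(1+r\xi)/12&(3r+\xi)/6&\frac{1+r\xi}{60}\,y_2\\
 2&(1,1,1,1,0,0,1,1)&(r-\xi)/3&(3-r\xi)/6&-\frac{r-\xi}{24}\,y_5^{-1}y_7y_8\\
 3&(2,3,4,3,2,2,0,0)&1&\xi&-\frac19\,e^q\\
 4&(0,1,1,1,1,0,1,1)&(r+\xi)/6&(3+r\xi)/3&\frac{r+\xi}{48}\,y_1^{-1}y_7y_8\\
 5&(1,1,1,2,1,0,0,0)&(1-r\xi)/6&(3r-\xi)/12&\frac{1-r\xi}{30}\,y_4\\
 7&(1,1,1,1,1,0,0,1)&(1-\xi)/6&(3-\xi)/3&\frac{1-\xi}{12}\,y_8\\
 8&(1,1,1,1,1,0,1,0)&(1+\xi)/3&(3+\xi)/6&\frac{1+\xi}{6}\,y_7
\end{array}
\]
The last column is ours. Let $\pi=\alpha_1+\dots+\alpha_5$. By \eqref{eq:cocycle} we have $\eps(x,\pi)=(-1)^{x_1+x_6}$ and $\eps(x,\lambda)=(-1)^{x_2+x_5+x_7}$. Each row therefore satisfies
\begin{equation}\label{eq:z}
 a_ie^{m_i}=c_iz_ie^\pi,\qquad (a_ie^{m_i})(a_i'e^{\lambda-m_i})=-\tfrac{\xi}9\,c_ie^\lambda.
\end{equation}

\subsection{Riesen's generators}\label{sub:Riesen}
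It is convenient to give first the images in $V_L$ of Riesen's weight-two vectors. Let $\omega'$ and $\omega''$ be the conformal vectors of the sublattices $A_5$ and $A_2$ spanned by $\alpha_1,\dots,\alpha_5$ and by $\alpha_7,\alpha_8$. Thus $\omega=\omega_L+\omega'+\omega''$. Put $\sS(x)=e^x+\kappa(x)e^{-x}$ and
\[
 \mu_1=\alpha_1-\alpha_5,\quad \mu_2=\alpha_2-\alpha_4,\quad h'=h-2\vt,\quad \tilde h=5\mu_1+4\mu_2.
\]
Define $b_0,\dots,b_3$, and the abbreviation $b_4=b_2+2b_3$, by
\begin{align*}
 b_0={}&\tfrac13(\mu_1^2+\mu_1\mu_2+\mu_2^2)+\sS(\mu_1)+\sS(\mu_2)-\sS(\mu_1+\mu_2),\\
 9b_1={}&4\alpha_1^2+2\alpha_2^2+3\alpha_3^2+2\alpha_4^2+4\alpha_5^2+2\alpha_1\alpha_2+2\alpha_4\alpha_5-\alpha_1\alpha_5-2\alpha_2\alpha_4\\
 &+(\alpha_2+\alpha_4-4\alpha_1-4\alpha_5)\alpha_3-5\alpha_1\alpha_4-5\alpha_2\alpha_5-3\sS(\mu_1)+8\sS(\mu_1+\mu_2)\\
 &+9\sS(\alpha_1-\alpha_3)+8\sS(\alpha_1-\alpha_4)+5\sS(\alpha_2-\alpha_5)+5\sS(\alpha_3-\alpha_5),\\
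 b_2+b_3={}&2\omega'+\tfrac{35}2\omega''-\tfrac12h'\vt+\sum_{i\le5}\bigl(\sS(\alpha_i-\alpha_7)+\sS(\alpha_i-\alpha_8)\bigr),\\
 b_4={}&\tfrac13\tilde h(\alpha_8-\alpha_7)+\sum_{i\le5}(3-i)\bigl(\sS(\alpha_i-\alpha_7)-\sS(\alpha_i-\alpha_8)\bigr)+\sum_{i\le4}\sS(\alpha_i+\alpha_{i+1}-\vt).
\end{align*}
These are the coefficient tables of \cite[Appendix C]{RiesenLong}, as reproduced in \cite[Appendix A.3]{DJX}, with the last two columns combined. Put
\begin{equation}\label{eq:estar}
 93e_*=6b_0+18b_1+2(b_2+b_3)-rb_4,\qquad f_*=\omega-\omega_L-\omega_R-e_*.
\end{equation}

Riesen's lattice has simple roots $\delta_1,\dots,\delta_8$ with edges $12,35,46,56,67,78$, and its cocycle is \eqref{eq:cocycle} in this basis. Let
\[
 (\nu_1,\nu_2,\nu_3,\nu_4,\nu_5,\nu_7,\nu_8)=(\delta_4,\ \delta_6,\ \delta_7,\ \delta_8,\ \delta_3+\delta_4+2\delta_5+2\delta_6+\delta_7,\ \delta_1,\ \delta_2).
\]
The algebra $U_{\rm Riesen}$ has nine generators. Eight are obtained from Huang's six currents and from $e_*,f_*$ by replacing $\ell$, $\alpha_i$ and $\sS(\sum n_i\alpha_i)$ with $\delta_3$, $\nu_i$ and
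\[
 (-1)^{n_5(n_1+n_2+n_3+n_4)}\Bigl(e^\nu+\prod c_i^{n_i}\,e^{-\nu}\Bigr),\qquad \nu=\sum n_i\nu_i.
\]
In the coordinates given by the $\delta_i$, the ninth is
\[
 v=e^{(1,1,1,1,1,2,2,1)}+\tfrac{r+3\xi}{20}e^{(0,0,2,2,3,4,3,2)}-\tfrac{r-3\xi}{20}e^{(0,0,1,2,1,3,2,1)}.
\]

Let $\psi$ be the isometry onto $L$ which sends $\delta_1,\dots,\delta_8$ to $\alpha_7$, $\alpha_8$, $\ell$, $\alpha_1$, $\alpha_3+\alpha_4+\alpha_5+\alpha_6$, $\alpha_2$, $\alpha_3$, $\alpha_4$. For $i<j$, the sign $\eps(\psi\delta_i,\psi\delta_j)$ is negative exactly when $i=3$ or $(i,j)=(5,6),(5,7)$. Hence
\[
 \Psi(e^x)=(-1)^{\varphi(x)}e^{\psi x},\qquad \varphi(x)=x_5+x_3(x_4+\dots+x_8)+x_5(x_6+x_7),
\]
defines a lift of $\psi$. We have $\psi\nu_i=\alpha_i$, $\varphi(\pm\delta_3)=0$ and $\varphi(\sum n_i\nu_i)\equiv n_5(n_1+\dots+n_4)$ modulo $2$. The three momenta of $v$ are sent to those of $u$, with signs $+,+,-$. So $\Psi$ carries the nine generators to Huang's currents, $e_*$, $f_*$ and $u$. Consequently
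\begin{equation}\label{eq:RiesenU}
 \Psi(U_{\rm Riesen})\text{ is generated by }U\text{ and }e_*.
\end{equation}

\section{The lattice isomorphism and its action on generators}\label{sec:lift}
We define $\Phi$ so that it matches $E_RE_L$ with $u_{2,6}$. We then find the preimages of Jiao's other generators, up to shifts of momentum.

\subsection{The isomorphism}
The involutions of $V_L$ used in Theorem~\ref{thm:main} are
\[
 \tau(e^x)=(-1)^{\sum_{i\in I}x_i}e^x,\qquad \sigma(e^x)=(-1)^{(\lambda,x)}e^x,
\]
acting trivially on the Heisenberg generators. Their fixed point algebras are $V_M$ and $V_{M'}$, for sublattices $M,M'\subset L$ of index two. The involution $\tau$ negates $E_L,F_L,E_R,F_R$ and fixes the other generators of $U$. Similarly, $\sigma$ negates $P_E,P_F,B_E,B_F$ and fixes the other generators of $V$.

From the table and \eqref{eq:forms} we read off
\[
 (m_i,m_j)=2+(\alpha_i,\alpha_j),\quad (\lambda,m_i)=4,\quad (\lambda,\lambda)=8,\quad (p,m_i)=2,\quad (p,\lambda)=3.
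\]
The first three relations say that $R\ell=\lambda/2$, $R(\ell+\alpha_i)=m_i$ defines an isometry $R$ of $\Q\otimes L$. The last two give $R(3\ell+h)=4p$, and then $R(13\ell-h)=4b$. Since $2g=\ell+p$, we also find
\[
 R(2g)=m_1+2m_2+3m_3+2m_4+m_5-4\lambda=p+q,\qquad\text{that is,}\quad Rg=p+\alpha_6.
\]
Thus $R$ maps the basis $g$, $2\alpha_3$, $\alpha_i-\alpha_3$ ($i\in I$, $i\ne3$) of $M$ into $L$. As $(\lambda,Rx)=2(\ell,x)$, we get $RM\subset M'$, and the determinants give $RM=M'$. Let $\Phi:V_M\to V_{M'}$ be the lift of $R$ with
\[
 \Phi(G)=e^{p+\alpha_6},\qquad \Phi(e^{2\alpha_3})=e^{2m_3-\lambda},\qquad \Phi(e_if_3)=z_iz_3^{-1}\quad(i\in I).
\]

Introduce the seven monomials
\begin{gather*}
 W_1=2(1-r\xi)e_1,\qquad W_5=2(1+r\xi)e_5,\qquad W_7=4(1+\xi)e_7,\qquad W_8=4(1-\xi)e_8,\\
 W_3=-12e_3,\qquad W_2=(r-\xi)T_{78}f_2,\qquad W_4=-(r+\xi)T_{78}f_4.
\end{gather*}
Let $\gamma_i$ be the momentum of $W_i$. Note that $\|W_i\|^2=16k_i$.

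\begin{lemma}\label{lem:dictionary}
We have $\Phi(W_if_3)=\frac43B_iz_3^{-1}$, and hence $\Phi(W_iW_j^{-1})=B_iB_j^{-1}$. Moreover,
\begin{gather}
 \Phi(\zeta T_{12}T_{78}^{-1})=P_2P_3^{-1},\qquad \Phi(\zeta'T_{54}T_{78}^{-1})=P_2P_1^{-1},\label{eq:TP}\\
 \Phi(E_RE_L)\sim u_{2,6},\qquad \Phi(F_RE_L)\sim u_{1,7},\qquad \Phi(u)\sim P_Fe^p.\label{eq:dictionary}
\end{gather}
\end{lemma}
\begin{proof}
For $i\ne2,4$ the first formula follows by replacing $e_i$ with $z_i$ in $W_i$. For $i=2,4$ we write $T_{78}f_if_3=(e_8f_i)(e_7f_3)$ and use
\[
 z_8z_2^{-1}z_7=\frac{4\,y_5}{3(r-\xi)},\qquad z_8z_4^{-1}z_7=-\frac{8\,y_1}{3(r+\xi)}.
\]
Since $\zeta(r-\xi)=2(1-r\xi)$, we have $\zeta T_{12}T_{78}^{-1}=-W_1W_2^{-1}$, whose image is $-y_2y_5^{-1}=P_2P_3^{-1}$. In the same way, $\zeta'T_{54}T_{78}^{-1}=-W_5W_4^{-1}$ has image $-y_4y_1^{-1}=P_2P_1^{-1}$. This proves \eqref{eq:TP}, so that $\Phi(TT_{78}^{-1})=P_FP_2$. The momentum $R(g+\vt)$ of $\Phi(T_{78}G)$ is that of $P_1P_3$. Hence $\Phi(u)\sim P_FP_1P_2P_3\sim P_Fe^p$.

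Finally, $\Phi(e_iE_L)=z_iz_3^{-1}\Phi(e_3E_L)$ is a multiple of $z_ie^\pi$, with a coefficient independent of $i$. Also $f_iE_L=(e_iE_L)^{-1}E_L^2$ and $\Phi(E_L^2)\sim e^\lambda$. The first two relations in \eqref{eq:dictionary} now follow from the two relations in \eqref{eq:z}.
\end{proof}

\subsection{The level-$13$ current}
Write $\sF=(F_R)_0$. Let $X$ be a monomial of momentum $x$. By \eqref{eq:rules}, $(f_i)_0X$ equals $0$, $f_iX$ or $-\alpha_i(-1)f_iX$ according as $(\alpha_i,x)$ is at most $0$, equal to $1$, or equal to $2$. Also $(f_i)_0\gamma=(\gamma,\alpha_i)f_i$. This gives the following table.
\begin{equation}\label{eq:lower}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
 k&\sF^kG&\sF^kT_{78}&\sF^kT_{12}\\\hline
 1&f_3G&e_7-e_8&e_1-e_2\\
 2&(f_2+f_4)f_3G&\alpha_8-\alpha_7&\alpha_2-\alpha_1\\
 3&(f_1f_2+2f_2f_4+f_5f_4)f_3G&3f_8-3f_7&3f_2-3f_1-f_3\\
 4&(3f_1+2f_3+3f_5)f_2f_4f_3G&6f_7f_8&6f_1f_2-4f_2f_3-f_4f_3
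\end{array}
\end{equation}
The values of $\sF^kT_{54}$ are obtained by the \emph{reflection} $1\leftrightarrow5$, $2\leftrightarrow4$, $r\mapsto-r$. This substitution exchanges $\zeta$ with $\zeta'$, fixes $T$ and $G$, and permutes the $W_i$.

\begin{proposition}\label{prop:key}
The vector $w=(TG)_{-1}\sF^4(TG)$ of $U^\tau$ equals $3\sum_iW_if_3G^2$. Hence $\Phi(w)\sim B_Ee^p$.
\end{proposition}
\begin{proof}
The vector $w$ has weight four, and its eigenvalues under $\ell(0)$ and $h(0)$ are $2$ and $18$. So it is fixed by $\tau$, and $\Phi(w)$ has eigenvalues $6$ and $2$ under $p(0)$ and $b(0)$. Each momentum in $\Phi(w)$ is therefore $p+\beta$, with $(p,\beta)=0$, $(b,\beta)=2$ and $(\beta,\beta)\le2$. By \eqref{eq:forms}, $\beta$ is the momentum of some $B_i$. Thus only the seven momenta $\gamma_i-\alpha_3+2g$ occur in $w$. By the reflection it suffices to treat $i=3,7,8,1,2$.

Each of these momenta receives one contribution from each term of $T$. We read off the required components of
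\[
 \sF^4(TG)=\sum_k\binom4k(\sF^kT)_{-1}\sF^{4-k}G
\]
from \eqref{eq:lower}. For monomials of weight one, $X_{-1}X'$ equals $0$, $XX'$ or $x(-1)XX'$ according as $(x,x')$ is positive, zero or $-1$. The entry in row $i$ and column $T_{jk}$ below is the component of momentum $\gamma_i-\alpha_3+g-\alpha_j-\alpha_k$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
 i&T_{78}&T_{12}&T_{54}\\\hline
 3&6f_7f_8G&6\zeta f_1f_2G&6\zeta'f_5f_4G\\
 7&12f_8f_3G&4e_7f_1f_2f_3G&4e_7f_5f_4f_3G\\
 8&-12f_7f_3G&-4e_8f_1f_2f_3G&-4e_8f_5f_4f_3G\\
 1&0&\chi(-1)f_2f_3G&(4\zeta-3\zeta)e_1f_5f_4f_3G\\
 2&\chi(-1)f_2f_3G&0&3T_{78}f_5f_4f_2f_3G
\end{array}
\]
The two zeros occur at momenta of norm six. The terms $k=0,\dots,4$, in this order, contribute
\begin{align*}
 \chi&=3\zeta'(\alpha_4+\alpha_5)+(4\zeta\alpha_1-8\zeta'\alpha_4)+6\sF^2T-12\zeta\alpha_2+(4\zeta+\zeta')(\alpha_2+\alpha_3)\\
 &=6(\alpha_8-\alpha_7)+\zeta(4\alpha_3-2\alpha_1-2\alpha_2)+\zeta'(\alpha_2+\alpha_3+\alpha_4-3\alpha_5).
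\end{align*}
So $(\chi,g+\vt)=4\zeta+\zeta'$ and $(\chi,g+\alpha_1+\alpha_2)=\zeta'-4\zeta$.

Let $X$, of momentum $x$, be the term of $TG$ belonging to a given column. By \eqref{eq:rules}, $X_{-1}$ sends a monomial entry $X'$ of that column to $XX'$, and it sends $\chi(-1)X'$ to $-(\chi,x)XX'$. We have $Gf_3=-f_3G$, and $G$ commutes with the other $f_i$. The five rows therefore give $f_3G^2$ multiplied on the left by
\begin{gather*}
 6(1+\zeta^2+\zeta'^2)e_3,\qquad (12-4\zeta-4\zeta')e_7,\qquad (12+4\zeta+4\zeta')e_8,\\
 \zeta(4\zeta-2\zeta')e_1,\qquad (4\zeta-2\zeta')T_{78}f_2.
\end{gather*}
Since $\zeta^2+\zeta'^2=-7$ and $4\zeta-2\zeta'=3(r-\xi)$, these are $3W_3,3W_7,3W_8,3W_1,3W_2$. By Lemma~\ref{lem:dictionary}, $\Phi(w)=4B_Ez_3^{-1}\Phi(G^2)$, and $z_3^{-1}\Phi(G^2)\sim e^p$.
\end{proof}

\section{The common fixed point subalgebra}\label{sec:fixed}
In this section we prove part (2) of Theorem~\ref{thm:main} and the unitarity assertions. The passage from generators to all weights is made by the next lemma. Its proof is the familiar Reeh--Schlieder use of locality; a similar spanning argument appears in quantum Galois theory \cite{DM}.

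\begin{lemma}\label{lem:two}
Let a vertex operator algebra $A$ be generated by two graded vertex subalgebras $W$ and $Z$. Let $\iota$ be an involution of $A$ which fixes $W$ pointwise and preserves $Z$. If $Z^\iota\subset W$, then $A^\iota=W$.
\end{lemma}
\begin{proof}
Let $\phi$ be an $\iota$-invariant element of the restricted dual of $A$ which vanishes on $W$. We must show that $\phi=0$. Consider the series
\[
 \phi\bigl(Y(a^1,z_1)\cdots Y(a^n,z_n)\one\bigr),\qquad a^i\in W\cup Z.
\]
Suppose first that all the elements of $W$ stand to the left of the others. The others produce vectors of $Z$. Their even parts lie in $W$ and lead to vectors of $W$, while their odd parts lead to odd vectors. So the series vanishes. Changing the order of the operators gives another expansion of the same rational function \cite[Section 3.5]{FHL}. Hence the series vanishes for every order. The coefficients of these products span $A$.
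\end{proof}

\begin{theorem}\label{thm:fixed}
We have $\Phi(U^\tau)=V^\sigma$, and this algebra $C$ contains $K(\slc,3)\otimes K(\slc,13)$. The algebras $U,V,C$ are simple, unitary and of CFT type, and $\Phi:U^\tau\to C$ is unitary.
\end{theorem}
\begin{proof}
Put $W=\Phi(U^\tau)\cap V^\sigma$. We claim that $W$ contains
\begin{equation}\label{eq:list}
 \omega,\quad p,\quad b,\quad u_{2,6},\quad u_{1,7},\quad P_Fe^p,\quad B_Ee^p,\quad e^{-p}P_E,\quad e^{-p}B_F,\quad e^{\pm2p},\quad e^{\pm\lambda}.
\end{equation}
The first seven vectors lie in $\Phi(U^\tau)$ by Lemma~\ref{lem:dictionary} and Proposition~\ref{prop:key}. The terms of $u$ have equal norms, and $\|W_i\|^2=16k_i$. So \eqref{eq:theta} gives $\Phi(\theta u)\sim e^{-p}P_E$ and $\Phi(\theta w)\sim e^{-p}B_F$. These two vectors, and $e^{\pm2p}\sim\Phi(e^{\pm d})$, lie in $\Phi(U^\tau)$ by Lemma~\ref{lem:stable}. So does $e^{\pm\lambda}\sim\Phi(e^{\pm2\ell})$.

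By Lemma~\ref{lem:exp}, $V$ contains $e^{\pm p}$ and $e^{\pm b}$, and hence every vector of \eqref{eq:list} except possibly $e^{\pm\lambda}$. Applying $\Phi$ to $(E_RE_L)_{-1}(F_RE_L)=39E_L^2$ gives $e^\lambda\sim(u_{2,6})_{-1}u_{1,7}\in V$. Then $e^{-\lambda}\in V$, since $-\lambda=\lambda-p-b$. This proves the claim.

By \eqref{eq:list} and Lemma~\ref{lem:exp}(1), $V$ is generated by $W$ and $V_{\Z p}$. The $\sigma$-fixed part $V_{2\Z p}$ of the latter lies in $W$. Lemma~\ref{lem:two} gives $V^\sigma=W$. Likewise, by \eqref{eq:dictionary}, $U$ is generated by $\Phi^{-1}(W)$ and $V_{\Z\ell}$, and $V_{2\Z\ell}\subset\Phi^{-1}(W)$. Hence $U^\tau=\Phi^{-1}(W)$. The parafermion algebras of Jiao's commuting triples are killed by $\lambda(0)$, so their tensor product lies in $V^\sigma$.

The norm on monomials transported by $\Phi$ comes from a positive character of $M'$, which extends uniquely to a positive character of $L$. Let $\theta'$ be the corresponding involution. Then $\theta'\Phi=\Phi\theta$, so $C$ is $\theta'$-stable by Lemma~\ref{lem:stable}. So is $V$, which is generated by $C$ and $V_{\Z p}$. Thus all three algebras are unitary and of CFT type, and therefore simple.
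\end{proof}

\begin{remark}
Any other lift of $R$ with $\Phi(E_RE_L)\sim u_{2,6}$ differs from ours by a character which is trivial on all $\alpha_i-\alpha_j$, $i,j\in I$. Such a character acts as $\exp\gamma(0)$ with $\gamma\in\C\ell+\C h$, and so preserves $U^\tau$. The equality $\Phi(U^\tau)=V^\sigma$ therefore also holds for the lift chosen in \cite{DJX}.
\end{remark}

\section{The averaged conformal vectors and their applications}\label{sec:average}
We compute the projections of the two parafermion conformal vectors onto the invariants of the level-$39$ triple. Parts (1) and (3) of Theorem~\ref{thm:main} follow from the result.

Let $\g=\operatorname{span}\{E_R,F_R,h\}$, and let $\E$ be the projection of $(V_L)_2$ onto the $\g$-invariants. It preserves every $\g$-submodule, and in particular $U_2$. Let $\eta_3,\eta_{13}\in U$ be the preimages under $\Phi$ of the conformal vectors of $K(\slc,3)$ and $K(\slc,13)$. By Lemma~\ref{lem:dictionary}, $\eta_3$ is given by \eqref{eq:eta} with the three terms of $T$ as the $X_i$ and all $k_i=1$. Similarly, $\eta_{13}$ is given by \eqref{eq:eta} with $X_i=W_i$. Both vectors are fixed by $\theta$ and lie in $D=(V_{A_5\oplus A_2})_2$.

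For $x=\alpha_i-\alpha_j$ with $i<j$ and $\alpha_i\perp\alpha_j$, for $x=\alpha_i+\alpha_{i+1}-\vt$, and for $x=\mu_1+\mu_2$, respectively, \eqref{eq:cocycle} gives
\begin{equation}\label{eq:normal}
 \kappa(x)^{-1}e^x=-e_if_j,\qquad -T_{i,i+1}f_7f_8,\qquad T_{12}f_5f_4.
\end{equation}
In each case $e^{-x}=(e^x)^{-1}$.

\subsection{The invariants}
Put
\[
 S=\tfrac14h'^2+\tfrac12\sum_{i\le5}c_i\alpha_i^2-\sum_{i+1<j\le5}c_j\sS(\alpha_i-\alpha_j),\qquad
 S'=h'\vt-2\sum_{i\le5,\ j\ge7}\sS(\alpha_i-\alpha_j).
\]
By \eqref{eq:sug}, $S/37$ is the Sugawara vector of the principal triple of $A_5$, which has level $35$, and
\begin{equation}\label{eq:omegaR}
 41\omega_R=S+S'+6\omega''.
\end{equation}
Comparing coefficients gives $9b_1=37\omega'-S-8b_0$ and $2(b_2+b_3)=4\omega'+35\omega''-S'$. Hence
\begin{equation}\label{eq:estar2}
 93e_*=78\omega'+35\omega''-10b_0-2S-S'-rb_4.
\end{equation}

The form on $D$ defined by $a_3a'=\langle a,a'\rangle\one$ is $\g$-invariant. For $x$ of norm four,
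\[
 \langle\sS(x),\sS(x)\rangle=2\kappa(x),\qquad \langle\tfrac12\gamma^2,\alpha\beta\rangle=(\gamma,\alpha)(\gamma,\beta).
\]
Different momenta are orthogonal unless they are opposite.

\begin{lemma}\label{lem:invariants}
The vectors $\omega',\omega'',b_0,S,S',b_4$ form a basis of $D^\g$, and the form is nondegenerate on $D^\g$.
\end{lemma}
\begin{proof}
For $n=3,6$, comparing weights shows that $(V_{A_{n-1}})_2\cong\End(\Lambda^2\C^n)\oplus\mathfrak{sl}_n$ as an $\mathfrak{sl}_n$-module. Write $[j]$ for the irreducible $\g$-module of highest weight $j$. Then
\[
 \Lambda^2\C^6=[8]+[4]+[0],\quad \Lambda^2\C^3=[2],\quad \mathfrak{sl}_6=[2]+[4]+\dots+[10],\quad \mathfrak{sl}_3=[2]+[4].
\]
Since $D=(V_{A_5})_2\oplus(V_{A_2})_2\oplus(\mathfrak{sl}_6\otimes\mathfrak{sl}_3)$, we get $\dim D^\g=3+1+2=6$.

The conformal vectors $\omega',\omega'',S/37,\omega_R$ are invariant, and so is $S'$ by \eqref{eq:omegaR}. The vectors $b_0$ and $b_4$ are killed by $h(0)$, so it suffices to show that $\sF$ kills them. By \eqref{eq:normal}, $b_0$ is its quadratic part minus the sum of $e_1f_5+e_2f_4+T_{12}f_5f_4$ and its reflection. The rules \eqref{eq:rules} give
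\begin{align*}
 \sF\bigl(\tfrac13(\mu_1^2+\mu_1\mu_2+\mu_2^2)\bigr)&=-\sum_{i=1,2,4,5}\alpha_i(-1)f_{6-i},\\
 \sF(e_1f_5+e_2f_4+T_{12}f_5f_4)&=-\alpha_1(-1)f_5-\alpha_2(-1)f_4.
\end{align*}
Hence $\sF b_0=0$. Next let $T'=\frac18\sum_{i\le4}c_ic_{i+1}T_{i,i+1}$. Its successive images under $\sF$ are
\[
 \tfrac12\sum_{i\le5}(3-i)c_ie_i,\qquad -\tilde h,\qquad -3\sum_{i\le5}(3-i)f_i,\qquad 3\sum_{i\le4}f_if_{i+1},\qquad 0.
\]
With \eqref{eq:lower} and \eqref{eq:normal}, this shows that $-3b_4=\sum_{k=0}^4(-1)^k(\sF^kT')_{-1}\sF^{4-k}T_{78}$. Applying $\sF$ gives a telescoping sum, which vanishes because $\sF^5T'=\sF^5T_{78}=0$.

The Gram matrix of the six vectors is block diagonal, with blocks
\begin{equation}\label{eq:gram}
 \begin{pmatrix}5/2&2&105/2\\2&10&0\\105/2&0&3885/2\end{pmatrix}\ \text{on }(\omega',b_0,S),\qquad
 \operatorname{diag}(1,420,280)\ \text{on }(\omega'',S',b_4).
\end{equation}
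It is nonsingular.
\end{proof}

\subsection{The two averages}
\begin{proposition}\label{prop:average}
We have
\begin{align}
 \E(5\eta_3)&=\tfrac{93}{140}e_*+\tfrac9{20}(\omega-\omega_L)-\tfrac{41}{180}\omega_R,\label{eq:first}\\
 \omega&=\omega_L+\tfrac{3403}{4563}\omega_R+\tfrac{25}6\E(\eta_3)+\tfrac{25}{26}\E(\eta_{13}).\label{eq:positive}
\end{align}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:invariants}, the projection $\E(a)$ of $a\in D$ is determined by the row
\[
 [a]=\bigl(\langle a,\omega'\rangle,\langle a,\omega''\rangle,\langle a,b_0\rangle,\langle a,S\rangle,\langle a,S'\rangle,\langle a,b_4\rangle\bigr).
\]
We treat the quadratic and exponential parts of \eqref{eq:eta} separately.

For $\eta_3$ and $\eta_{13}$, the vector $\sum k_i\gamma_i$ in \eqref{eq:eta} is, respectively,
\[
 \Sigma_3=\alpha_1+\alpha_2+\alpha_4+\alpha_5+\vt,\qquad \Sigma_{13}=2\alpha_1-2\alpha_2+\alpha_3-2\alpha_4+2\alpha_5+6\vt.
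\]
The row $[\frac12\gamma^2]$ consists of the values at $\gamma$ of the quadratic parts of the six invariants:
\[
\begin{array}{c|c@{\qquad}c|c}
 \gamma&[\frac12\gamma^2]&\gamma&[\frac12\gamma^2]\\[2pt]\hline
 \alpha_7,\ \alpha_8,\ \vt&(0,1,0,0,0,0)&\vt-\alpha_2,\ \vt-\alpha_4&(1,1,1,24,-4,0)\\
 \alpha_1,\ \alpha_5,\ \alpha_1+\alpha_2,\ \alpha_4+\alpha_5&(1,0,1,15,0,0)&\Sigma_3&(2,1,0,47,16,0)\\
 \alpha_3&(1,0,0,27,0,0)&\Sigma_{13}&(29,36,0,735,24,0)
\end{array}
\]

Suppose that a $\theta$-fixed vector $a$ has the term $c\,\kappa(x)^{-1}e^x$ at a momentum $x$ of norm four. Then $\langle a,\sS(x)\rangle=2\operatorname{Re}c$. The coefficient $c$ is read off with \eqref{eq:normal}. For $5\eta_3$, the terms at $\alpha_1+\alpha_2-\vt$, $\alpha_4+\alpha_5-\vt$ and $\mu_1+\mu_2$ have $c=-\zeta$, $\zeta'$ and $\zeta/\zeta'$. The pairings are $-r$, $-r$ and $7/10$. For $15\eta_{13}$ the eighteen terms, up to inversion, are as follows.
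\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 x&\text{term}&2\operatorname{Re}c\\\hline
 \alpha_1-\alpha_3,\ \ \alpha_3-\alpha_5&W_1W_3^{-1},\ \ 2W_3W_5^{-1}&\frac13,\ \ \frac35\\
 \mu_1,\ \ \mu_2&2W_1W_5^{-1},\ \ 2W_4W_2^{-1}&\frac{19}5,\ \ \frac52\\
 \alpha_i-\alpha_7\ \ (i=1,3,5)&2W_iW_7^{-1}&\frac{3r-1}2,\ \ 3,\ \ \frac{-3r-1}2\\
 \alpha_i-\alpha_8\ \ (i=1,3,5)&2W_iW_8^{-1}&\frac{-3r-1}2,\ \ 3,\ \ \frac{3r-1}2\\
 \alpha_i-\alpha_7\ \ (i=2,4)&2W_8W_i^{-1}&3+r,\ \ 3-r\\
 \alpha_i-\alpha_8\ \ (i=2,4)&2W_7W_i^{-1}&3-r,\ \ 3+r\\
 \alpha_1+\alpha_2-\vt,\ \ \alpha_4+\alpha_5-\vt&2W_1W_2^{-1},\ \ 2W_5W_4^{-1}&2r,\ \ 2r\\
 \alpha_3+\alpha_i-\vt\ \ (i=2,4)&2W_3W_i^{-1}&3r,\ \ 3r
\end{array}
\]
Adding the three parts of \eqref{eq:eta}, we obtain
\begin{align*}
 [5\eta_3]&=(2,1,2,30,0,0)-\tfrac13(2,1,0,47,16,0)+(0,0,-\tfrac7{10},0,0,-2r),\\
 [15\eta_{13}]&=(9,8,8,183,-16,0)-\tfrac1{13}(29,36,0,735,24,0)+(0,0,\tfrac{63}{10},-45,-32,26r).
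\end{align*}
Together with \eqref{eq:omegaR}, \eqref{eq:estar2} and \eqref{eq:gram}, this gives the table
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
 &\omega'&\omega''&b_0&S&S'&b_4\\\hline
 5\eta_3&4/3&2/3&13/10&43/3&-16/3&-2r\\
 15\eta_{13}&88/13&68/13&143/10&1059/13&-648/13&26r\\
 \omega-\omega_L&5/2&1&2&105/2&0&0\\
 41\omega_R&105/2&6&0&3885/2&420&0\\
 93e_*&70&35&56&210&-420&-280r
\end{array}
\]
The last three vectors are invariant. The rows satisfy
\begin{align*}
 [5\eta_3]&=\tfrac1{140}[93e_*]+\tfrac9{20}[\omega-\omega_L]-\tfrac1{180}[41\omega_R],\\
 13[5\eta_3]+[15\eta_{13}]&=\tfrac{78}5[\omega-\omega_L]-\tfrac{166}{585}[41\omega_R].
\end{align*}
These relations are \eqref{eq:first} and \eqref{eq:positive}.
\end{proof}

\subsection{Applications}
\begin{corollary}
We have $\Psi(U_{\rm Riesen})=U$.
\end{corollary}
\begin{proof}
Since $\E(\eta_3)\in U$, \eqref{eq:first} gives $e_*\in U$. Now apply \eqref{eq:RiesenU}.
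\end{proof}

\begin{corollary}\label{cor:regular}
The algebras $U,V,C$ are regular, and $U$ and $V$ are simple current extensions of $C$ of order two.
\end{corollary}
\begin{proof}
Consider the affine subalgebras of $U$ of levels $39$ and $1$, and the preimages under $\Phi$ of the two parafermion algebras. All four are regular, and their irreducible modules occur in integrable affine modules; for the parafermion algebras see \cite{ALY,DR}. These modules are unitary, so the nonvacuum ones have positive lowest weights. By \eqref{eq:sug} and \eqref{eq:eta}, the four conformal vectors are fixed by $\theta$ and killed by $L(1)$. Their zero modes are therefore self-adjoint. Since $\theta\g=\g$, the zero modes of $\g$ are closed under adjoints. Theorem~\ref{thm:criterion} and \eqref{eq:positive} show that $U$ is regular.

The fixed points of a finite cyclic group on a simple, regular, self-contragredient vertex operator algebra of CFT type form a regular algebra \cite{CM}. Hence $C\cong U^\tau$ is regular. If the fixed point algebra of an involution of a simple vertex operator algebra is regular and of CFT type, then the odd part is a simple current of order two \cite[Corollary 4.8]{McRaeOrb}. This applies to $U$ and to $V$. Finally, a simple current extension of a simple regular algebra of CFT type by a finite abelian group is regular \cite{Yamauchi}. So $V$ is regular.
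\end{proof}

\section{The module categories}\label{sec:categories}
We now deduce part (4) of Theorem~\ref{thm:main}, by the argument of \cite[Section 9]{DJX}. By Corollary~\ref{cor:regular}, the three module categories are modular. Let $\mathsf a$ and $\mathsf b$ be the odd parts of $U$ and $V$, viewed as $C$-modules. We denote fusion over $C$ by juxtaposition.

\begin{proposition}
The simple objects of $\Tc$ are $\one,\mathsf a,\mathsf b,\mathsf{ab}$, with twists $1,1,1,-1$. There are ribbon equivalences $\Rep(C)\simeq\Tc\boxtimes\D$ and $\Rep(U)\simeq\D\simeq\Rep(V)$.
\end{proposition}
\begin{proof}
The simple currents $\mathsf a$ and $\mathsf b$ have order two and integral weights. Put $s=R\ell=\lambda/2$. Then $e^s\in\mathsf a\subset V_{s+M'}$ and $e^p\in\mathsf b\subset V_{p+M'}$. The lattice intertwining operator for these two cosets is nonzero on $e^s\otimes e^p$. Hence the simple module $\mathsf{ab}$ embeds in $V_{s+p+M'}$. Since $(s+p,s+p)=2+3+6=11$, its weights lie in $\frac12+\Z$. So its twist is $-1$, and the four objects are distinct.

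By the balancing identity, any two distinct objects among $\mathsf a,\mathsf b,\mathsf{ab}$ have double braiding $-1$. Thus $\Tc$ is nondegenerate. A modular category is the Deligne product of any nondegenerate fusion subcategory with its centralizer \cite[Theorem 4.2]{Muger}. This gives the first equivalence.

The ribbon category $\Rep(U)$ is the category of local modules over the commutative algebra $\one\oplus\mathsf a$, and induction is a ribbon functor on the centralizer of $\mathsf a$; see \cite[Theorems 3.2 and 3.4]{HKL} and \cite{CKM}. The simple $C$-modules are the products $XY$ of simple objects $X\in\Tc$ and $Y\in\D$, and $\mathsf a$ permutes them freely. So the simple modules over $\one\oplus\mathsf a$ are the induced modules $XY\oplus\mathsf aXY$. Such a module is local exactly when $X$ is $\one$ or $\mathsf a$. Hence induction from $\D$ to $\Rep(U)$ is bijective on isomorphism classes of simple objects, and is an equivalence. The same argument applies to $V$, with $\mathsf b$ in place of $\mathsf a$.
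\end{proof}

\section{The conformal nets}\label{sec:nets}
It remains to prove part (5) of Theorem~\ref{thm:main}. As in \cite{Huang,DJX}, it follows from regularity and the following general results.
\begin{itemize}
\item[(N1)] The algebra $V_{E_8}$ and its unitary subalgebras $W$ are strongly local, so they define nets $\mathcal A_W$ \cite[Theorems 7.1 and 8.3]{CKLW}. The net of $V_{E_8}$ is completely rational \cite[Corollary 3.19]{DX}. For a finite group $\Gamma$ of unitary automorphisms of $W$ we have $\mathcal A_{W^\Gamma}\cong\mathcal A_W^\Gamma$ \cite[Proposition 7.6]{CKLW}.
\item[(N2)] These algebras have bounded localized vertex operators, and the net generated by those operators is isomorphic to $\mathcal A_W$ \cite[Proposition 4.16, Theorem 7.4, Lemma 7.6 and Corollary 7.7]{TenerFields}.
\item[(N3)] If such a subalgebra $W$ is regular and has trivial commutant, then the subnet generated by its bounded localized vertex operators has finite index \cite[Corollary 4.24]{TenerFusion}.
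\item[(N4)] A conformal subnet of finite index in a completely rational net is completely rational \cite[Theorem 24]{Longo}.
\end{itemize}

\begin{proposition}
The nets $\mathcal A_U,\mathcal A_V,\mathcal A_C$ are completely rational, and $\mathcal A_U^{\langle\tau\rangle}\cong\mathcal A_C\cong\mathcal A_V^{\langle\sigma\rangle}$.
\end{proposition}
\begin{proof}
By Section~\ref{sec:notation}, the unitary structures defined by $\theta$ and $\theta'$ are both conjugate to the standard one on $V_L$. Since $L$ has index three in $E_8$, each of $U,V,C$ embeds in $V_{E_8}$ as a unitary subalgebra containing $\omega$. Its commutant is killed by $L(0)$ and is therefore trivial. Corollary~\ref{cor:regular} and (N1)--(N4) give complete rationality. The involutions $\tau$ and $\sigma$ are unitary, and so is $\Phi:U^\tau\to V^\sigma$ by Theorem~\ref{thm:fixed}. The isomorphisms of nets follow from (N1).
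\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The identification of $\D$ with the Haagerup center is not part of that theorem and has not been used. For it we refer to \cite{Huang,Jiao,RiesenLong,ArhNets}.

\begin{thebibliography}{99}
\bibitem{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity, and $C_2$-cofiniteness, Trans. Amer. Math. Soc. 356 (2004).
\bibitem{ALY} T. Arakawa, C. H. Lam and H. Yamada, Parafermion vertex operator algebras and $W$-algebras, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{Arh} C. Arhancet, Haagerup vertex operator algebras at central charge eight, arXiv:2611.01618.
\bibitem{ArhNets} C. Arhancet, The Haagerup center at central charge eight via conformal nets, arXiv:2612.46596.
\bibitem{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.
\bibitem{CKLW} S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner, From vertex operator algebras to conformal nets and back, Mem. Amer. Math. Soc. 254 (2018).
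\bibitem{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions, Mem. Amer. Math. Soc. 295 (2024).
\bibitem{DJX} C. Dong, X. Jiao and F. Xu, On the Haagerup vertex operator algebras, arXiv:2611.04778.
\bibitem{DL} C. Dong and X. Lin, Unitary vertex operator algebras, J. Algebra 397 (2014).
\bibitem{DM} C. Dong and G. Mason, On quantum Galois theory, Duke Math. J. 86 (1997).
\bibitem{DR} C. Dong and L. Ren, Representations of the parafermion vertex operator algebras, Adv. Math. 315 (2017).
\bibitem{DX} C. Dong and F. Xu, Conformal nets associated with lattices and their orbifolds, Adv. Math. 206 (2006).
\bibitem{EP} P. Etingof and D. Penneys, Rigidity of non-negligible objects of moderate growth in braided categories, arXiv:2412.17681.
\bibitem{EG} D. E. Evans and T. Gannon, The exoticness and realisability of twisted Haagerup--Izumi modular data, Comm. Math. Phys. 307 (2011).
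\bibitem{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, Mem. Amer. Math. Soc. 104 (1993).
\bibitem{Huang} T.-C. Huang, Haagerup conformal field theory at central charge eight, arXiv:2610.14441.
\bibitem{HKL} Y.-Z. Huang, A. Kirillov and J. Lepowsky, Braided tensor categories and extensions of vertex operator algebras, Comm. Math. Phys. 337 (2015).
\bibitem{Jiao} X. Jiao, An explicit lattice construction for the Haagerup center, preprint (2026).
\bibitem{Li} H. Li, Symmetric invariant bilinear forms on vertex operator algebras, J. Pure Appl. Algebra 96 (1994).
\bibitem{Longo} R. Longo, Conformal subnets and intermediate subfactors, Comm. Math. Phys. 237 (2003).
\bibitem{McRaeOrb} R. McRae, On the tensor structure of modules for compact orbifold vertex operator algebras, Math. Z. 296 (2020).
\bibitem{McRae} R. McRae, On rationality for $C_2$-cofinite vertex operator algebras, Camb. J. Math. 14 (2026).
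\bibitem{Muger} M. M\"uger, On the structure of modular categories, Proc. London Math. Soc. 87 (2003).
\bibitem{Riesen} A. Riesen, The Haagerup VOA at $c=8$, arXiv:2610.13933.
\bibitem{RiesenLong} A. Riesen, working manuscript accompanying \cite{Riesen} (2026), as quoted in \cite{DJX}.
\bibitem{TenerFields} J. E. Tener, Representation theory in chiral conformal field theory: from fields to observables, Selecta Math. 25 (2019).
\bibitem{TenerFusion} J. E. Tener, Fusion and positivity in chiral conformal field theory, Geom. Funct. Anal. 34 (2024).
\bibitem{Yamauchi} H. Yamauchi, Module categories of simple current extensions of vertex operator algebras, J. Pure Appl. Algebra 189 (2004).
\end{thebibliography}
\end{document}
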